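\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,a4}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\vol}{vol}

\title{Volume growth and vanishing uniqueness thresholds in Voronoi percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the uniqueness threshold $p_u(\lambda)$ of Voronoi percolation on unimodular transitive graphs and homogeneous manifolds. We show that it vanishes at low intensity whenever the volume grows exponentially but not purely exponentially. For manifolds we obtain a classification: the threshold vanishes if and only if the manifold has exponential growth and is not Gromov hyperbolic. The convergence holds outside a set of intensities of logarithmic density zero. For regular volume growth there is no exceptional set, and we give a rate. On graphs satisfying the growth condition, the method also yields a finite-size criterion for uniqueness in Bernoulli percolation and the bound $p_u\le e^{-h/2}$, where $h$ is the growth rate. Finally, we answer three questions of D'Achille, Greb\'ik, Khezeli, Recke and Wilkens. In particular, the threshold can vanish although it equals $1$ in the ideal tessellation, and whether it vanishes can depend on the generating set of a group.
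\end{abstract}

\section{Introduction}\label{sec:intro}

In {\bf Voronoi percolation}, a space $M$ is divided into the Voronoi cells of a random set of nuclei, and each cell is independently declared black with probability $p$ and white otherwise. On a manifold the nuclei form a Poisson process of intensity $\lambda$ ({\bf Poisson--Voronoi percolation}). On a graph each vertex is a nucleus with probability $\lambda$ ({\bf Bernoulli--Voronoi percolation}). The components of the black set are the {\bf clusters}, and the {\bf uniqueness threshold} is
$$
p_u(\lambda)=\inf\big\{p:\ \PP(\text{there is exactly one unbounded cluster})>0\big\}.
$$

In the hyperbolic plane, $p_u(\lambda)\to1$ as $\lambda\to0$ by work of Benjamini and Schramm \cite{BS01}. Greb\'ik and Recke \cite{GR25} discovered that $p_u(\lambda)\to0$ in higher rank symmetric spaces whose group has property (T). D'Achille, Greb\'ik, Khezeli, Recke and Wilkens \cite{DGKRW25} proved the same for products of symmetric spaces and for products of trees of equal degree. Irlbeck and M\"uller \cite{IM26} then showed that the threshold stays away from $0$ in every real hyperbolic space. Both vanishing results start from the {\em unbounded borders} between the cells of the ideal Poisson--Voronoi tessellation (IPVT), found by Fr\k{a}czyk, Mellick and Wilkens \cite{FMW23}. They then use property (T) or a product structure.

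In this paper we ask which spaces have vanishing thresholds. We show that none of these three ingredients is needed, and that a condition on the volume of balls is enough.

By a {\bf space} we mean an infinite, connected, locally finite graph, or a non-compact connected manifold with a Riemannian or reversible Finsler distance. We always assume that it carries a closed, transitive, {\em unimodular} group $G$ of isometries. In the manifold case we take $G$ to be a connected Lie group. Let $v(r)$ be the volume of a ball of radius $r$, and put
$$
h=\lim_{r\to\infty}\tfrac1r\log v(r),\qquad \psi(r)=v(r)e^{-hr}.
$$
The growth is {\bf exponential} if $h>0$, and {\bf purely exponential} if moreover $\psi$ is bounded. We call it {\bf regular} if $\psi(s)/\psi(r)$ is bounded away from $0$ for $1\le r/2\le s\le r$. For instance, $v(r)\asymp r^ae^{hr}$ is regular.

We say that $M$ has {\bf vanishing thresholds} if the following two statements hold.
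\begin{itemize}
\item For every $p>0$, the set $\{t>0:p_u(e^{-t})>p\}$ has density zero. In particular, $\liminf_{\lambda\to0}p_u(\lambda)=0$.
\item If the growth is regular, then $p_u(\lambda)=O\big((\log\frac1\lambda)^{-1/2}\big)$ as $\lambda\to0$.
\end{itemize}
For irregular growth, we do not know whether the exceptional intensities in the theorems below can really occur.

\begin{theorem}\label{thm:growth}
Every space whose growth is exponential but not purely exponential has vanishing thresholds.
\end{theorem}

A symmetric space of non-compact type and rank $k$ has $v(r)\asymp r^{(k-1)/2}e^{hr}$ \cite{Kni97}, and the product of $k$ copies of the tree $\mathbb T_d$ has $v(r)\asymp r^{k-1}(d-1)^r$. Thus Theorem~\ref{thm:growth} contains the main vanishing theorems of \cite{GR25,DGKRW25} and adds a rate. For manifolds we can treat the remaining cases as well.

\begin{theorem}\label{thm:manifolds}
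Let $M$ be a non-compact connected homogeneous Riemannian or reversible Finsler manifold with unimodular isometry group. If $M$ has exponential growth and is not Gromov hyperbolic, then it has vanishing thresholds. Otherwise $\inf_{\lambda\le1}p_u(\lambda)>0$.
\end{theorem}

Among the non-compact Thurston geometries, the thresholds therefore vanish exactly in $\mathbb H_2\times\mathbb R$, $\mathrm{Sol}$ and $\widetilde{\mathrm{SL}}_2(\mathbb R)$. They also vanish for every invariant reversible Finsler metric in higher rank. For many such metrics all borders of the IPVT are {\em bounded}, as shown by Davalo, Riestenberg and Wienhard \cite{DRW26}. One step of the classification has the following discrete form.

\begin{theorem}\label{thm:normal}
If a finitely generated group of exponential growth has an infinite amenable normal subgroup, then all its Cayley graphs have vanishing thresholds.
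\end{theorem}

\subsection{Vanishing uniqueness thresholds from volume growth}

Our method revolves around the number $h/2$. Let $\alpha(\lambda,p)$ be the exponential cost, per unit of distance, of joining two given points by a black path (Definition~\ref{def:alpha}). There are two ingredients.

The first is a local-to-global principle, Theorem~\ref{thm:LocalToGlobal}: under the hypotheses of our vanishing results, $\alpha<h/2$ forces uniqueness. We connect distant points by paths that run to the centre of a huge random ball and out again. Two such excursions meet at depth $t$ with probability about $e^{-ht}$, and they then share at most $2t$ steps. The second moment method therefore works when $2\alpha<h$. If the growth is not purely exponential, two random balls that come close do so in many places. This lets a path change from one ball to the other at an unpredictable location.

The second ingredient, Theorem~\ref{thm:exponent}, holds in {\em every} space of exponential growth. At low intensity, one cell covers a segment of length $2n$ with probability about $pe^{-hn}$ or more. This is exactly the critical cost. Two cells can share the work in about $n$ ways, and this pushes $\alpha$ below $h/2$.

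The first ingredient also applies to independent percolation.

\begin{theorem}[\textsc{Bernoulli percolation}]\label{thm:Bernoulli}
Consider Bernoulli site or bond percolation on a unimodular transitive graph whose growth is exponential but not purely exponential. There is a unique infinite cluster at $p$ if and only if
$$
\min_{d(x,y)\le n}\PP_p(x\leftrightarrow y)>e^{-hn/2}\quad\text{for some }n\ge1.
$$
Consequently $p_u\le e^{-h/2}$, and there is no unique infinite cluster at $p_u$.
\end{theorem}

This is a counterpart for $p_u$ of Lyons' bound $p_c\le e^{-h}$ \cite{Lyo95}. The role of the exponent $h/2$ is known for $\mathbb T_d\times\mathbb Z$ and related graphs \cite{GN90,Sch99,HP24b}. For non-uniqueness at $p_u$ under algebraic or product assumptions, see \cite{LS99,Per00,HP24a}.

Several of our tools are borrowed. Second moments over random paths are used as in Benjamini, Pemantle and Peres \cite{BPP98}. The link between volume growth and repeated contacts of balls appears in the work on fixed price by Khezeli \cite{Khe25}, Bevilacqua and Bowen \cite{BB25} and Slutsky \cite{Slu26}. The subgroups in Definition~\ref{def:admissible} are modelled on those in \cite{FMW23,Mel23}. Lemma~\ref{lm:BK} adapts the relative Burton--Keane theorem of Hutchcroft and Pan \cite{HP24a,BK89}.

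\subsection{Remarks on the discrete case}

Section 6 of \cite{DGKRW25} asks for the value of $\liminf_{\lambda\to0}p_u(\lambda)$ on the strong product of $\mathbb T_d$, $d\ge3$, with $\mathbb Z$. Here $v(r)\asymp r(d-1)^r$, so $p_u(\lambda)\to0$ by Theorem~\ref{thm:growth}. As recorded there, the IPVT of this graph has uniqueness threshold $p_u(0)=1$. Hence there is a non-amenable Cayley graph with $\lim_{\lambda\to0}p_u(\lambda)=0<p_u(0)$, which answers a second question from that section.

A third question concerns the generating set. It was prompted by the strong product of two $3$-regular trees, which lacks unbounded borders. The thresholds of that graph nevertheless vanish (Remark~\ref{rem:trees}). In general, however, the generating set does matter.

\begin{theorem}[\textsc{Dependence on the generating set}]\label{thm:generators}
There is a finitely presented group with two Cayley graphs such that $\liminf_{\lambda\to0}p_u(\lambda)>0$ on the first and $\lim_{\lambda\to0}p_u(\lambda)=0$ on the second.
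\end{theorem}

\subsection{Applications to FIID sparse unique infinite clusters}

A group has the {\bf FIID sparse unique infinite cluster property} if one of its Cayley graphs carries factor of iid subgraphs of arbitrarily small expected degree with exactly one infinite cluster. Pete and Rokob \cite{PR25} asked for non-amenable examples. Bernoulli--Voronoi percolation is a factor of iid of density $p$, so vanishing thresholds imply this property, as observed in \cite{GR25}.

\begin{corollary}
A finitely generated group of exponential growth has the FIID sparse unique infinite cluster property if its growth fails to be purely exponential for some finite generating set, or if it has an infinite amenable normal subgroup.
\end{corollary}

The weaker conclusion of fixed price one was known for these groups; see \cite{Slu26}.

\medskip
{\noindent\bf Notation.} We fix $o\in M$ and write $|x|=d(o,x)$ for $x\in M$ and $|g|=|go|$ for $g\in G$. Balls $B_r(x)$ are closed. On a graph, $\vol$ is counting measure. Haar measure on $G$ is normalized so that $g\mapsto go$ sends it to $\vol$. Geodesics are always chosen measurably. The letters $c,C$ denote positive constants that may change from line to line. A packing argument gives
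\begin{equation}\label{eq:submult}
v(r+s)\le Cv(r)v(s)\qquad(r,s\ge1).
\end{equation}

\section{Voronoi percolation on homogeneous spaces}\label{sec:basic}

\subsection{Description of the model}

On a manifold, the cell of a nucleus is the closed set of points to which no other nucleus is closer. On a graph, the nuclei carry iid uniform labels, and a vertex belongs to the closest nucleus of smallest label. The case $\lambda=1$ is then Bernoulli site percolation. The {\bf Delaunay graph} has the cells as vertices. Two cells are adjacent if they intersect (on a manifold) or are joined by an edge (on a graph). We write $\omega$ for the black set and $\tau_p(x,y)=\PP(x\leftrightarrow y)$.

The following facts are standard; compare \cite{BS01,GR25,DGKRW25}.
\begin{itemize}
\item The black set increases with the black nuclei and decreases with the white ones. Events that are increasing in this sense satisfy the Harris--FKG inequality.
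\item The model is mixing, hence ergodic under each non-compact closed subgroup of $G$.
\item A cell contains every geodesic from one of its points to its nucleus. A fixed point a.s.\ lies in only one cell.
\item If $h>0$, then a.s.\ all cells are bounded and each ball meets finitely many of them. Indeed, by Borel--Cantelli, for all large $r$ every point of $B_r(o)$ is within $r/3$ of a nucleus.
\item Given the cells, the colours are independent. Thus making finitely many cells black preserves positive probability ({\em insertion tolerance}).
\end{itemize}

\begin{definition}\label{def:alpha}
Let $\omega^r$ be the set of points that lie in a black cell whose nucleus is at distance at most $r$ from them. The {\bf connection exponent} $\alpha(\lambda,p)$ is the infimum of all $\alpha$ for which there are integers $\ell,r\ge1$ with
$$
\PP\big(x\leftrightarrow y\text{ inside }\omega^r\cap B_r(x)\big)\ge e^{-\alpha\ell}\qquad\text{whenever }d(x,y)\le\ell .
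$$
\end{definition}

\subsection{The uniqueness threshold}

In this subsection $h>0$. We fix $\lambda$ and couple all values of $p$ by giving the cells iid uniform marks.

\begin{lemma}[\textsc{Sprinkling}]\label{lm:sprinkle}
Let $p<p'$.
\begin{itemize}
\item[{\rm(i)}] Almost surely, any two $p$-clusters that are joined by infinitely many disjoint Delaunay paths of bounded length lie in one $p'$-cluster.
\item[{\rm(ii)}] Let $z_n\to\infty$ in $M$ and $D<\infty$. Suppose that for each $n$, with probability at least $c$, the $p$-clusters of $x$ and $y$ both meet $B_D(z_n)$. Then $\tau_{p'}(x,y)\ge c$.
\end{itemize}
\end{lemma}

\begin{proof}
Given the configuration at $p$, the white cells turn black independently, which gives (i). For (ii), choose $N$ such that with probability at least $1-\varepsilon$ at most $N$ cells meet a given ball of radius $D$. With probability at least $c-\varepsilon$, there are infinitely many $n$ for which $B_D(z_n)$ meets both clusters and at most $N$ cells. Since cells are bounded, (i) applies.
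\end{proof}

We say that there is {\bf long-range order} at $p$ if $\inf_{x,y}\tau_p(x,y)>0$. The next result is known for graphs and symmetric spaces \cite{LS99,GR25,DGKRW25}. Appendix~\ref{app} contains a proof that covers all our spaces.

\begin{theorem}[\textsc{Uniqueness and long-range order}]\label{thm:LRO}
If there is a unique unbounded cluster with positive probability at $p$, then there is long-range order at $p$. If there is long-range order at $p$, then $p_u(\lambda)\le p$.
\end{theorem}

\section{From local connections to global uniqueness}\label{sec:global}

Throughout this section $h>0$, and $\lambda$ and $p\in(0,1)$ are fixed.

\begin{definition}\label{def:admissible}
A closed, amenable, unimodular subgroup $U$ of $G$ is {\bf admissible} if:
\begin{itemize}
\item[(i)] $U$ is normal in a closed subgroup $P$ such that $G=PK$ for a compact subgroup $K$;
\item[(ii)] for every compact $Q\subset G$ there is a compactly supported probability measure $\nu$ on $U$ with $\nu\{z:bzb^{-1}\in Q\}\le1/2$ for all $b\in P$;
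\item[(iii)] $U\cap gUg^{-1}$ is non-compact for a dense set of $g\in G$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:LocalToGlobal}
Suppose that $\alpha(\lambda,p)<h/2$.
\begin{itemize}
\item[{\rm(a)}] If the growth is not purely exponential, there is long-range order at $p$.
\item[{\rm(b)}] If $G$ has an admissible subgroup, there is long-range order at every $p'>p$.
\end{itemize}
\end{theorem}

\subsection{Paths through the centres of random balls}

Fix $\alpha>\alpha(\lambda,p)$. There are an integer $\ell$, a number $\rho$, and increasing events $A(x,y)$ for $d(x,y)\le\ell$, such that:
\begin{itemize}
\item $\PP(A(x,y))\ge\theta:=e^{-\alpha\ell}$;
\item $A(x,y)$ is determined by the nuclei in $B_{\rho/2}(x)$;
\item on $A(x,y)$, the balls $B_1(x)$ and $B_1(y)$ lie in one cluster.
\end{itemize}
To obtain them, concatenate many events from Definition~\ref{def:alpha} with an exponent slightly smaller than $\alpha$, require in addition that the two unit balls lie in $\omega^2$, and apply the Harris--FKG inequality.

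A {\bf block} is a pair $(x,y)$ with $d(x,y)\le\ell$. A finite list $\sigma$ of blocks is {\bf open} if $A(x,y)$ holds for all its members. Two blocks are {\bf near} if their first points are at distance at most $\rho$. Let $I(\sigma,\sigma')$ be the number of blocks of $\sigma'$ that are near a block of $\sigma$.

\begin{lemma}\label{lm:second}
Let $\sigma,\sigma'$ be iid random lists of bounded length, independent of the percolation. With probability at least $1/\EE[\theta^{-I(\sigma,\sigma')}]$, the open lists have positive measure under the law of $\sigma$.
\end{lemma}

\begin{proof}
Let $O_\sigma$ be the event that $\sigma$ is open. For fixed $\sigma,\sigma'$, let $\sigma''$ consist of the blocks of $\sigma'$ that are not near a block of $\sigma$. By independence and then Harris--FKG,
$$
\PP(O_\sigma\cap O_{\sigma'})\le\PP(O_\sigma)\PP(O_{\sigma''})\le\theta^{-I(\sigma,\sigma')}\PP(O_\sigma)\PP(O_{\sigma'}).
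$$
Let $W$ be the average of $\mathbf 1_{O_\sigma}/\PP(O_\sigma)$ over $\sigma$. Then $\EE W=1$ and $\EE W^2\le\EE[\theta^{-I}]$, and $\PP(W>0)\ge1/\EE W^2$.
\end{proof}

Fix $\beta>0$. An integer $L\ge1$ is {\bf good} if
$$
v(L-t)\le e^{-\beta t}v(L)\qquad\text{for }t=0,1,\dots,L.
$$
If $\beta<h$, there are infinitely many good integers, namely the record times of the unbounded sequence $v(L)e^{-\beta L}$.

A {\bf random route} consists of one or two pairs of {\em legs} and one {\em link}, as follows.
\begin{itemize}
\item The $i$-th pair has a good radius $L_i$ and two random {\em centres}, which may coincide. The law of each centre is at most $2\vol/v(L_i)$. The centres of the first pair are independent of the centres of the second.
\item From each centre of the $i$-th pair there starts a leg, which is a geodesic of length at most $L_i$.
\item The link is a geodesic of length at most $D$ that starts at an endpoint $w$ of some leg.
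\end{itemize}
Apart from these conditions, the legs and the link may depend on each other arbitrarily.

We cut a route into blocks. On a leg of the $i$-th pair, let $q_j$ be the point at distance $j\ell$ from the centre, or the far endpoint if the leg is shorter than $j\ell$. The blocks of the leg are $(q_j,q_{j+1})$ for $0\le j<L_i/\ell$. For these $j$ we call $q_j$ a {\bf marked point} of {\bf depth} $L_i-j\ell$. The link is cut into at most $D+1$ blocks. If the route is open, the unit balls around the two ends of each leg, and of the link, lie in one cluster.

\begin{proposition}\label{prop:route}
Suppose that $2\alpha<\beta$. There is $c_0>0$, and for every $D$ there is $\varepsilon_D>0$, with the following property. If a random route satisfies $\sup_q\PP(w\in B_1(q))\le\varepsilon_D$, then with probability at least $c_0$ a set of its realizations of positive measure is open.
\end{proposition}

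It is essential that $c_0$ does not depend on $D$ or on the radii.

\begin{proof}
Let $\sigma,\sigma'$ be independent copies of the route, with links starting at $w,w'$.

\smallskip
{\em Step 1} (Legs). A marked point of depth $t$ in pair $i$ is within $L_i-t$ of a centre of that pair. By \eqref{eq:submult} and goodness, for every fixed $q\in M$ and $s\ge0$,
\begin{equation}\label{eq:depth}
\PP\big(\text{a centre of pair $i$ lies in }B_{L_i-t+s}(q)\big)\le\frac{4v(L_i-t+s)}{v(L_i)}\le C_se^{-\beta t}.
\end{equation}
Let $T_i(s)$ be the largest depth of a marked point in pair $i$ of $\sigma'$ that is within $s$ of a marked point of $\sigma$. Put $T_i(s)=0$ if there is none. We claim that, with $t=t_1+t_2$,
\begin{equation}\label{eq:tail}
\PP\big(T_1(s)=t_1,\ T_2(s)=t_2\big)\le C_s(1+t)^2e^{-\beta t}.
\end{equation}
For each $i$ with $t_i>0$, specify the leg and the depth $u_i$ of the marked point of $\sigma$ that is approached. If we condition on $\sigma$, then \eqref{eq:depth} and the independence of the two pairs of centres of $\sigma'$ bound the probability of this event by $C_se^{-\beta t}$. If instead we condition on $\sigma'$, which has at most two marked points of depth $t_i$ in pair $i$, then \eqref{eq:depth} bounds it by $C_se^{-\beta u_i}$. Summing $C_se^{-\beta\max(t,u_1,u_2)}$ over the specified data proves \eqref{eq:tail}.

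\smallskip
{\em Step 2} (The link). Put $s_D=\rho+2D+\ell$. Let $\mathcal B$ be the event that $w$ is within $s_D$ of a marked point of $\sigma'$, or $w'$ is within $s_D$ of a marked point of $\sigma$. Conditioning on either route gives
$$
\PP(\mathcal B)\le C_D\sum_{t\ge1}\min(\varepsilon_D,e^{-\beta t}),
$$
which tends to $0$ with $\varepsilon_D$. Every point of a link is within $D+\ell$ of a marked point of the same route. So outside $\mathcal B$, no link block of one route is near a block of the other. A leg has at most $t/\ell+1$ marked points of depth at most $t$, and each pair has two legs. Therefore
$$
\theta^{-I(\sigma,\sigma')}\le\theta^{-4}e^{2\alpha(T_1(\rho)+T_2(\rho))}+\mathbf 1_{\mathcal B}\,\theta^{-5-D}e^{2\alpha(T_1(s_D)+T_2(s_D))}.
$$
Since $2\alpha<\beta$, \eqref{eq:tail} bounds the mean of the first term by a constant $C_0$ that does not depend on $D$. By \eqref{eq:tail} and H\"older's inequality, the second term has mean at most $1$ if $\varepsilon_D$ is small. Lemma~\ref{lm:second} gives the claim with $c_0=1/(C_0+1)$.
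\end{proof}

\subsection{Growth that is not purely exponential}

\begin{proof}[Proof of Theorem~\ref{thm:LocalToGlobal}(a)]
Take $\beta=h$ and $\alpha(\lambda,p)<\alpha<h/2$. Fix $g\in G$ and an integer $D\ge|g|$. We show that $\tau_p(o,go)\ge c_0$.

\smallskip
{\em Step 1} (Choice of radii). For $\eta>0$, let $L(\eta)$ maximize $\psi(r)e^{-\eta r}$ over the integers $r\ge0$. It exists because $\log\psi(r)=o(r)$. For integers $t\ge0$ we have
$$
\psi(L(\eta)+t)\le e^{\eta t}\psi(L(\eta)),\qquad \psi(L(\eta)-t)\le\psi(L(\eta))\quad(t\le L(\eta)).
$$
Since $\psi$ is unbounded, $\psi(L(\eta))\to\infty$ as $\eta\to0$. In particular $L(\eta)$ is good for small $\eta$. Put $L=L(\eta)$ and $L'=L(1/(L+D))$. Then
\begin{equation}\label{eq:ratio}
\frac{v(L+L'+D)}{v(L)v(L')}=e^{hD}\frac{\psi(L'+L+D)}{\psi(L)\psi(L')}\le\frac{e^{hD+1}}{\psi(L)}\xrightarrow{\eta\to0}0 .
\end{equation}

{\em Step 2} (The route). Let $a,b\in G$ be independent and Haar-uniform subject to $|a|\le L$ and $|b|\le L'$. Put $s=a^{-1}gb$. Let $m(s)$ be the Haar measure of
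$$
\{a_1\in G:\ |a_1|\le L,\ |g^{-1}a_1s|\le L'\}.
$$
The density of $s$ is $m(s)/(v(L)v(L'))$, and $|s|\le L+L'+D$. Given $a,b$, choose $a_1$ uniformly from the displayed set, and put $f=aa_1^{-1}$. Then
$$
d(fo,ao)=|a_1|\le L,\qquad d(fgo,gbo)=|g^{-1}a_1s|\le L'.
$$
The first pair of legs runs from $ao$ to $o$ and to $fo$. The second runs from $gbo$ to $go$ and to $fgo$. The link runs from $w=fo$ to $fgo$ and has length $|g|$. This is a random route joining $o$ to $go$.

By unimodularity, $\PP(w\in B_1(q)\mid a,b)\le v(1)/m(s)$. Hence
$$
\PP(w\in B_1(q))\le v(1)\,\EE\frac1{m(s)}\le v(1)\frac{v(L+L'+D)}{v(L)v(L')}.
$$
By \eqref{eq:ratio}, Proposition~\ref{prop:route} applies when $\eta$ is small.
\end{proof}

\subsection{Admissible subgroups}

We will use the following counting fact twice.

\begin{lemma}\label{lm:laminar}
Consider $2N$ distinct non-empty sets, any two of which are nested or disjoint. Suppose they are grouped in $N$ pairs, and that the two members of each pair have the same strict supersets in the family. Then at least $N$ of the sets are pairwise disjoint.
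\end{lemma}

\begin{proof}
Each non-minimal set is the smallest strict superset of some pair. So at least $N$ sets are minimal, and minimal sets are disjoint.
\end{proof}

Given a closed subgroup $U$, we write $|\cdot|_U$ for its Haar measure. We call $S\subset M$ {\bf heavy} if $|\{u\in U:uo\in S\}|_U=\infty$.

\begin{lemma}[\textsc{Relative uniqueness}]\label{lm:BK}
If $U$ is closed, non-compact, amenable and unimodular, then a.s.\ there is at most one heavy cluster.
\end{lemma}

\begin{proof}
By ergodicity under $U$ and insertion tolerance, the number of heavy clusters is a constant in $\{0,1,\infty\}$. Suppose it is $\infty$. Choose $D$ such that three heavy clusters meet $B_D(o)$ with positive probability. Let $T(u)$ be the set of cells meeting $B_D(uo)$, which is connected in the Delaunay graph.

By insertion tolerance there are $D'$ and $\eta>0$ such that the following has probability at least $2\eta$. The cells of $T(1)$ are black and lie in $B_{D'}(o)$, and deleting them from their cluster, viewed in the Delaunay graph, leaves at least three heavy components.

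Fix $k$. For compact $Q\subset U$, call $u\in U$ a {\em fork} if the cells of $T(u)$ are black and lie in $B_{D'}(uo)$, and deleting them from their cluster leaves at least three components $S$ with $|\{u'\in uQ:u'o\in S\}|_U\ge k$. Choose $Q$ so large that each $u$ is a fork with probability at least $\eta$. Then choose a compact $F\subset U$ of positive measure with $|FQ|_U\le2|F|_U$.

Let $F_0\subset F$ be maximal such that the points $uo$, $u\in F_0$, are more than $2D'$ apart. Then $\#F_0\ge c|F|_U$, with $c$ independent of $k$. So with positive probability $F_0$ contains $N\ge c\eta|F|_U$ forks. Their sets $T(u)$ are disjoint.

In each cluster, declare one of these forks $u_0$ to be the root. For every fork in that cluster, choose two of its three components that do not contain $T(u_0)$. A component $S$ chosen for $u$ contains those chosen for $u'\ne u$ if $T(u')\subset S$. If neither of two chosen components contains the deleted set of the other, they are disjoint. Thus Lemma~\ref{lm:laminar} gives $N$ components with no cell in common. Almost every point $uo$ lies in only one cell, so $Nk\le|FQ|_U\le2|F|_U$. This is impossible for $k>2/(c\eta)$.
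\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LocalToGlobal}(b)]
Choose $\alpha,\beta$ with $2\alpha(\lambda,p)<2\alpha<\beta<h$.

\smallskip
{\em Step 1} (A heavy cluster exists). Let $Q\subset G$ be compact, and take $\nu$ from Definition~\ref{def:admissible}. Since $G$ is unimodular, multiplication $P\times K\to G$ sends the product of left Haar measure on $P$ and Haar measure on $K$ to a Haar measure on $G$. For good $L$, choose $(b,k)$ uniformly subject to $|bk|\le L$, and independently choose $z$ with law $\nu$. Put
$$
y=bko,\qquad y^*=bzko,\qquad u=bzb^{-1}\in U.
$$
The modular function of $P$ is trivial on its unimodular normal subgroup $U$. So $b\mapsto bz$ preserves Haar measure, and the laws of $y$ and $y^*$ are both at most $\vol/v(L)$. Moreover $y^*=uy$, so $d(y^*,uo)\le L$. Finally, $d(y,y^*)=|k^{-1}zk|$ is at most some $D$ that does not depend on $L$.

Condition on $u\notin Q$, which at most doubles all probabilities. The legs from $y$ to $o$ and from $y^*$ to $uo$, with the link from $w=y$ to $y^*$, form a random route. We have $\PP(w\in B_1(q))\le2v(1)/v(L)$. Taking $L$ large in Proposition~\ref{prop:route}, we find that with probability at least $c_0$ the cluster of $o$ contains $B_1(uo)$ for some $u\in U\setminus Q$. As $Q$ is arbitrary, the cluster of $o$ is heavy with probability at least $c_0$.

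\smallskip
{\em Step 2} (General pairs of points). Lemma~\ref{lm:BK} and Harris--FKG give $\tau_p(o,uo)\ge c_0^2$ for all $u\in U$. Let $g$ be as in Definition~\ref{def:admissible}(iii), and let $u_n\to\infty$ in $U\cap gUg^{-1}$. Then also $\tau_p(go,u_ngo)\ge c_0^2$. So with probability at least $c_0^4$, the clusters of $o$ and $go$ both meet $B_{|g|}(u_no)$. Lemma~\ref{lm:sprinkle} gives $\tau_{p'}(o,go)\ge c_0^4$.

Every $x\in M$ is within distance $1$ of such a point $go$. By Harris--FKG, $\tau_{p'}(o,x)\ge c_0^4\,\PP(B_1(o)\subset\omega)>0$.
\end{proof}

\section{Local connections at low intensities}\label{sec:local}

\begin{theorem}[\textsc{The connection exponent}]\label{thm:exponent}
Let $M$ be any space with $h>0$.
\begin{itemize}
\item[{\rm(i)}] For every $p>0$, $\limsup_{\lambda\to0}\alpha(\lambda,p)\le h/2$.
\item[{\rm(ii)}] For every $p>0$, the set $\{t>0:\alpha(e^{-t},p)\ge h/2\}$ has density zero.
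\item[{\rm(iii)}] If the growth is regular, there is $C$ such that $\alpha(\lambda,p)<h/2$ whenever $\lambda$ is small and $p\ge C(\log\frac1\lambda)^{-1/2}$.
\end{itemize}
\end{theorem}

\begin{proof}
On a manifold put $\kappa=\lambda$. On a graph put $\kappa=-\log(1-\lambda)$, and obtain the nuclei from a labelled and coloured Poisson process of intensity $\kappa$ by keeping the point of smallest label at each vertex. In both cases, split the black points into two independent {\em layers} of intensity $p\kappa/2$. These are independent of the white points.

Let $\lambda$ be small, and let $R$ be the largest integer with $\kappa v(R)\le1$. By \eqref{eq:submult}, $\kappa v(R)\ge c$. Also $R\sim h^{-1}\log\frac1\lambda$, and each value of $R$ corresponds to an interval of values of $\log\frac1\lambda$ of bounded length. For $0\le m\le R$, a given layer meets a given ball of radius $R-m$ with probability
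\begin{equation}\label{eq:hit}
1-e^{-p\kappa v(R-m)/2}\ge cp\,\frac{v(R-m)}{v(R)}=cp\,e^{-hm}\frac{\psi(R-m)}{\psi(R)} .
\end{equation}
Given $x,y$ with $d(x,y)\le2n$, let $(\gamma_s)_{0\le s\le2n}$ be a $1$-Lipschitz path from $x$ to $y$.

\smallskip
{\em Step 1} (One black point). Suppose that $B_{R-m}(\gamma_m)$ contains a black point and that $B_R(\gamma_0)\cup B_R(\gamma_{2m})$ contains no white point. For $0\le s\le2m$, the black point is within $R-m+|s-m|$ of $\gamma_s$. Every white point is at distance more than
$$
R-\min(s,2m-s)=R-m+|s-m|
$$
from $\gamma_s$. So the segment $\gamma_{[0,2m]}$ lies in $\omega^R$.

Taking $m=n<R$ and using \eqref{eq:hit} and \eqref{eq:submult}, we get $\PP(\gamma\subset\omega^R)\ge cp/v(n)$. Hence $\alpha(\lambda,p)\le\frac1{2n}\log\frac{v(n)}{cp}$, which proves (i).

\smallskip
{\em Step 2} (Two black points). Let $J\subset\{0,\dots,R\}$ and $\delta>0$ be such that $\psi(R-m)\ge\delta\psi(R)$ for all $m\in J$. For $n\ge1$, let $N_n$ be the number of pairs $(m,m')\in J^2$ with $m+m'=n$. We claim that there is $C_1>1$, depending only on $M$, such that
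\begin{equation}\label{eq:gain}
p^2\delta^2N_n\ge C_1\quad\Longrightarrow\quad\alpha(\lambda,p)<h/2 .
\end{equation}
The balls $B_{R-m}(\gamma_m)$ decrease with $m$. Let $X$ be the largest $m\le\min(n,R)$ for which this ball meets the first layer, and $X=-\infty$ if there is none. Define $X'$ in the same way from the second layer and the balls $B_{R-m}(\gamma_{2n-m})$.

By \eqref{eq:hit}, $\PP(X\ge m)\ge cp\delta e^{-hm}$ for $m\in J\cap[0,n]$. So $X$ stochastically dominates a variable that equals each such $m$ with probability $c(1-e^{-h})p\delta e^{-hm}$ and equals $-\infty$ otherwise. The same holds for $X'$, which is independent of $X$. Hence
$$
\PP(X+X'\ge n)\ge cp^2\delta^2N_ne^{-hn}.
$$
Condition on the two layers and on $X+X'\ge n$. With probability at least $e^{-3}$, there is no white point within $R$ of $\gamma_0$, $\gamma_{2X}$ or $\gamma_{2n}$. Step 1 then applies to both $\gamma_{[0,2X]}$ and $\gamma_{[2X,2n]}$, so $\gamma\subset\omega^R$. For $C_1$ large, this has probability at least $2e^{-hn}$, which proves \eqref{eq:gain}.

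For regular growth, take $n=\lfloor R/2\rfloor$ and $J=\{0,\dots,n\}$. Then $\delta$ is a constant and $N_n=n+1$, which proves (iii).

\smallskip
{\em Step 3} (Irregular growth). Put $K=C_1/p^2$. Call $R$ {\em fine} if $\delta^2N_n\ge K$ for some choice of $J,\delta,n$. It remains to show that the fine integers have density one.

Let $\psi^*(R)=\max\{\psi(0),\dots,\psi(R)\}$. If $\psi^*(R)\ge\sqrt K\psi(R)$, then $R$ is fine, with $J$ a singleton and $\delta=\sqrt K$. Call all other integers {\em high}.

Divide the integers into consecutive intervals of length $n_0$. Since $\psi^*$ is non-decreasing and subexponential, the intervals on which it more than doubles have density zero. In any other interval, two high integers $R'<R$ satisfy $\psi(R')\ge\psi(R)/(2\sqrt K)$. If a high $R$ is preceded by $j$ high integers $R'$ in its interval, let $J$ consist of the differences $R-R'$. Then some $n\le2n_0$ has $N_n\ge j^2/(2n_0)$. So $R$ is fine once $j\ge3K\sqrt{n_0}$.

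The integers that are not fine therefore have upper density at most $(3K\sqrt{n_0}+1)/n_0$. Letting $n_0\to\infty$ proves (ii).
\end{proof}

\section{Non-vanishing uniqueness thresholds}\label{sec:negative}

\subsection{Polynomial growth}

\begin{proposition}\label{prop:poly}
If $v(r)\asymp r^d$ for $r\ge1$, then $\inf_{\lambda\le1}p_u(\lambda)>0$.
\end{proposition}

\begin{proof}
Given $K\ge1$, let $r\ge1$ be the least integer with $\lambda v(r)\ge K$. Take a maximal $r$-separated net. Call a net point $x$ {\em bad} if $B_r(x)$ contains no nucleus or $B_{3r}(x)$ contains a black one. This has probability at most $e^{-K}+CKp$, and it is necessary for $B_r(x)$ to meet $\omega$.

Net points more than $6r$ apart are bad independently. The number of net points in a ball of radius $6r$ is bounded uniformly in $r$. An unbounded cluster would give an infinite path of bad points with steps at most $2r$. Counting paths rules this out when $K$ is large and then $p$ is small.
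\end{proof}

\subsection{Hyperbolic spaces}

For real hyperbolic spaces the next result is due to \cite{BS01,IM26}. Our proof is different. It extracts a binary tree from a black path, in the manner of \cite{Rat15}.

\begin{proposition}\label{prop:hyp}
If $M$ is Gromov hyperbolic and $G$ is non-amenable, then $\inf_{\lambda\le1}p_u(\lambda)>0$.
\end{proposition}

\begin{proof}
Write $(x|y)=\frac12(|x|+|y|-d(x,y))$, and let $x_t$ be the point at distance $t$ from $o$ on a geodesic to $x$. Choose an integer $\delta\ge1$ such that for all $x,y,z$:
\begin{itemize}
\item[(H1)] $(x|z)\ge\min\{(x|y),(y|z)\}-\delta$;
\item[(H2)] if $(x|y)\le t\le|x|$, the point at distance $|x|-t$ from $x$ on a geodesic to $y$ is within $\delta$ of $x_t$.
\end{itemize}
By non-amenability and F\o lner's criterion, there is $b$ with $v(s+b)\ge2v(s)$ for all $s\ge0$. Fix a multiple $D$ of $4$ with $D\ge16\delta+b$, and a maximal $1$-separated net. All constants below are uniform in $\lambda\le1$ and $p$.

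\smallskip
{\em Step 1} (A local event). For $|x|\ge t+D-1$, put $\Omega(x,t)=\{a:(x|a)\ge t\}$. By (H2), $B_s(x)\setminus\Omega(x,t)\subset B_{s-b}(x_t)$. So $\Omega(x,t)$ contains at least half of the volume of every ball around $x$.

Let $F(x,t)$ be the event that some black nucleus $a\in\Omega(x,t)$ satisfies $d(x,a)\le d(x,a')+8D$ for all nuclei $a'\in\Omega(x,t)$. It depends only on the nuclei in $\Omega(x,t)$. Summing over the position of $a$ gives
\begin{equation}\label{eq:F}
\PP(F(x,t))\le p\lambda\Big(v(8D+2)+\sum_{s\ge1}v(s+8D+2)e^{-\lambda v(s)/2}\Big)\le Cp,
\end{equation}
by \eqref{eq:submult} and $v(s+b)\ge2v(s)$. The same computation shows that $B_{2D}(o)$ meets $\omega$ with probability at most $Cp$.

\smallskip
{\em Step 2} (The tree). Let $\mathcal E$ be the event that some black path $\pi$ joins two points with Gromov product at most $2\delta$. Suppose that $\mathcal E$ occurs and that $B_{2D}(o)$ does not meet $\omega$.

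A {\em node} is a pair $(z,t)$ with $z\in\pi$ and $|z|\ge t+D$, such that $(z|w)\le t+D/2$ for some $w\in\pi$. It is {\em stopped} if some black point $y$ has $(z|y)\ge t+D/4$ and $|y|\le t+2D$. The root is $(z,0)$, where $z$ is an endpoint of $\pi$. It is not stopped.

If $(z,t)$ is not stopped, choose $z'\in\pi$ with $|(z|z')-t-D/2|\le1$. Since $z,z'$ are black, $|z|,|z'|>t+2D$. Thus $(z,t+D)$ and $(z',t+D)$ are nodes, and we make them the children of $(z,t)$. As $\pi$ is bounded, this produces a finite binary tree with at least two leaves, all of them stopped.

Label each node $(z,t)$ by a net point $x$ within distance $1$ of $z_{t+D}$, so that $(x|z)\ge t+D-1$. Assign to the node the region $\Omega(x,t)$. Since $D/2>3\delta+1$, three applications of (H1) show that the regions of two siblings are disjoint and lie in the region of their parent. So the leaves have disjoint regions. Also, the label of a child is within $3D+2$ of the label of its parent. Hence there are at most $C^n$ possible labelled trees with $n$ leaves.

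\smallskip
{\em Step 3} (The leaves). We claim that $F(x,t)$ holds for each leaf $(z,t)$ with label $x$. Let $y$ witness that the leaf is stopped. Then $(x|y)\ge t+D/4-\delta$, and so $d(x,y)\le3D+1$. Let $a$ be the nucleus of a black cell containing $y$. Every nucleus $a'$ satisfies $d(x,a)\le d(x,a')+2d(x,y)$. So it suffices to show that $a\in\Omega(x,t)$.

Suppose not. Then $(y|a)<t+\delta$ by (H1). By (H2), a geodesic from $y$ to $a$ contains a point $y'$ within $\delta$ of $y_{t+\delta}$. This point is black, and it has $|y'|\le t+2\delta$ and $(y|y')\ge t$. If $(\hat z,t-D)$ is the parent, applying (H1) along $\hat z,z,y,y'$ gives
$$
(\hat z|y')\ge t-D/2-1-2\delta\ge(t-D)+D/4 .
$$
Then the parent is stopped, a contradiction.

\smallskip
{\em Step 4} (Conclusion). The events at the leaves are independent. By \eqref{eq:F},
$$
\PP(\mathcal E)\le Cp+\sum_{n\ge2}(Cp)^n<\tfrac12
$$
for all $p$ below a constant $p_0>0$.

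Suppose there is a unique unbounded cluster with positive probability, and hence a.s. For some $s$, it meets any given ball of radius $s$ with probability at least $0.9$. Take $x,y$ on a geodesic through $o$, on opposite sides of $o$, with $|x|,|y|>s+2\delta$. By (H1), every $z\in B_s(x)$ and $w\in B_s(y)$ satisfy $(z|w)\le2\delta$. So $\PP(\mathcal E)\ge0.8$, and therefore $p\ge p_0$.
\end{proof}

\subsection{A Cayley graph with few cycles}\label{sec:example}

Let $H=\mathrm{BS}(1,2)\times\mathbb Z^2$, with its standard symmetric generating set $S$ of size $8$. This group is finitely presented and amenable, and it has exponential growth. For $1\le i\le10$, let $C_i$ be the subgroup generated by $(1,i)\in\mathbb Z^2$. Distinct $C_i$ intersect trivially. Put $k=320000$, so that $\sqrt{2k}=800$, and let
$$
\Gamma=\big\langle H,\ t_{i,j}\ (1\le i\le10,\ 1\le j\le k)\ \big|\ t_{i,j}\text{ commutes with }C_i\big\rangle .
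$$
Let $T$ be the set of letters $t_{i,j}^{\pm1}$, and call $i$ the {\em type} of such a letter. In this subsection $M=\mathrm{Cay}(\Gamma,S\cup T)$, and $o$ is the identity. The $T$-edges form a spanning forest of $20k$-regular trees. Hence
\begin{equation}\label{eq:iota}
v(r+1)\ge\iota\,v(r),\qquad\iota:=20k-1 .
\end{equation}

\begin{lemma}\label{lm:paths}
At most $(18k)^{n/2}$ self-avoiding paths of length $n$ lead from $o$ to $H$.
\end{lemma}

\begin{proof}
Consider the word read along such a path, and let $m$ be its number of $S$-letters. By Britton's lemma, its $T$-letters have a non-crossing matching into mutually inverse pairs, such that the subword enclosed by a pair of type $i$ represents an element of $C_i$. This element is non-trivial because the path is self-avoiding.

Call a pair {\em stacked} if the first and last letters that it encloses are matched to each other. That inner pair then has the same type, since distinct $C_i$ intersect trivially. A pair that is not stacked directly encloses either an $S$-letter or at least two pairs. There are at most $m$ pairs of the first kind, and they include all innermost pairs. Hence there are also at most $m$ of the second kind. So the types of at most $2m$ pairs determine all types.

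There are at most $3^n$ ways to decide which positions open a pair, close a pair, or hold an $S$-letter. For each of them, there are at most $8^m10^{2m}(2k)^{(n-m)/2}=(2k)^{n/2}$ words.
\end{proof}

\begin{lemma}\label{lm:union}
For finite $A\subset\Gamma$ and $r\ge3$, we have $\vol\big(\bigcup_{x\in A}B_r(x)\big)\ge\frac12\#A\cdot v(r-3)$.
\end{lemma}

\begin{proof}
Root the Bass--Serre tree, whose vertices are the cosets $gH$, at $H$. For each $x\in A$, choose $t\in\{t_{1,1},t_{1,2}\}$ such that $xtH$ is a child of $xH$. The two vertices $xtt'H$ with $t'\in\{t_{2,1},t_{2,2}\}$ are children of $xtH$.

Such a vertex determines the two edges above it, and hence $t$, $xC_1$ and $xtC_2$. It therefore determines $x$, because $t$ commutes with $C_1$ and $C_1\cap C_2=\{1\}$. So we have $2\#A$ distinct vertices in sibling pairs. By Lemma~\ref{lm:laminar}, $\#A$ of them have disjoint sets of descendants.

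For each $w\in B_{r-3}(o)$, there is $t''\in\{t_{3,1},t_{3,2}\}$ such that the path from $H$ to $wH$ does not start with the edge to $(t'')^{-1}H$. Then $xtt't''wH$ is a descendant of $xtt'H$. So the descendant cosets of $xtt'H$ contain at least $v(r-3)/2$ points of $B_r(x)$.
\end{proof}

\begin{proposition}\label{prop:few}
On $\mathrm{Cay}(\Gamma,S\cup T)$ we have $\liminf_{\lambda\to0}p_u(\lambda)>0$.
\end{proposition}

\begin{proof}
In each cell, choose a spanning tree in which the paths to the nucleus are geodesics. If $o\leftrightarrow y$, then some self-avoiding path from $o$ to $y$ consists of $q\ge1$ pieces, which follow the trees of $q$ distinct black cells.

Let the $i$-th piece have $n_i$ vertices, and let $z_i$ be its vertex closest to the nucleus $a_i$. One of its endpoints $x_i$ is $m_i\ge(n_i-1)/2$ steps from $z_i$. Put $r_i=d(x_i,a_i)$. Then $a_i\in B_{r_i-m_i}(z_i)$, and $\bigcup_iB_{r_i-1}(x_i)$ contains no nucleus. Let $V$ be the volume of this union. Given the path, its pieces, and all $z_i$ and $r_i$, this configuration has probability at most
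\begin{equation}\label{eq:pieces}
e^{-\lambda V}\prod_{i=1}^qp\lambda v(r_i-m_i)\le e^{-\lambda V}\prod_{i=1}^qp\,\iota^{-m_i}\lambda v(r_i).
\end{equation}

Let $R$ be the largest integer with $\lambda v(R)\le1$. For $l\ge4$, Lemma~\ref{lm:union} and \eqref{eq:iota} give
$$
\#\{i:r_i>R+l\}\le2\iota^{4-l}\lambda V .
$$
Fix $K$ with $e^K>v(1)$. Summing over $l\ge l_0$, for a large constant $l_0$, we get $\lambda V\ge K\sum_i(r_i-R-l_0)_+$. Moreover $\sum_r\lambda v(r)e^{-K(r-R-l_0)_+}\le C$, uniformly in $\lambda$. So the sum of \eqref{eq:pieces} over all $z_i$ and $r_i$ is at most $\prod_iCp\,n_i\iota^{-n_i/2}$.

Use $n_i\le C_\varepsilon e^{\varepsilon n_i}$, and sum over the divisions into pieces and over the paths. By Lemma~\ref{lm:paths}, for $y\in H$,
$$
\tau_p(o,y)\le\sum_{n\ge|y|}(18k)^{n/2}\big(e^{\varepsilon}(1+C_\varepsilon p)\,\iota^{-1/2}\big)^{n+1}.
$$
Since $18k<\iota$, the series converges if $\varepsilon$ and then $p$ are small, independently of $\lambda$. For such $p$ there is no long-range order, and Theorem~\ref{thm:LRO} excludes uniqueness.
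\end{proof}

\section{Proofs of the main results}

By Theorems~\ref{thm:LRO} and~\ref{thm:LocalToGlobal}, either hypothesis of Theorem~\ref{thm:LocalToGlobal} gives
$$
\alpha(\lambda,p)<h/2\quad\Longrightarrow\quad p_u(\lambda)\le p .
$$
By Theorem~\ref{thm:exponent}(ii) and (iii), this implication yields vanishing thresholds.

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
This is the case of Theorem~\ref{thm:LocalToGlobal}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
We show, more generally, that a closed non-compact amenable normal subgroup $U$ of $G$ is admissible if $G/U$ is unimodular. In this case $U$ is unimodular, and conjugation by $G$ preserves its Haar measure. Take $P=G$, and let $\nu$ be normalized Haar measure on a compact subset of $U$ of measure more than $2|Q\cap U|_U$. All conditions of Definition~\ref{def:admissible} follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifolds}]
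Let $G$ be the identity component of the isometry group. By Guivarc'h \cite{Gui73}, either $v(r)\asymp r^d$ for some $d$, or $h>0$. Proposition~\ref{prop:poly} covers the first case.

Suppose that $h>0$ and $M$ is hyperbolic. Then $G$ is a non-elementary hyperbolic locally compact group. An amenable group of this kind is never unimodular \cite{CCMT15}. So $G$ is non-amenable, and Proposition~\ref{prop:hyp} applies.

Now suppose that $h>0$ and $M$ is not hyperbolic. We find an admissible subgroup. The quotient $\bar G$ of $G$ by its amenable radical is semisimple with trivial centre, and in particular unimodular. If the amenable radical is non-compact, it is admissible by the previous proof.

Otherwise $M$ is quasi-isometric to the symmetric space of $\bar G$, which must then have rank at least two. Let $\bar G=AN\bar K$ be an Iwasawa decomposition. Let $A'\subset A$ be the kernel of the character given by the sum of the positive roots, with multiplicities. Then $A'$ is non-compact and $A'N$ is unimodular. Let $P$, $K$ and $U$ be the preimages in $G$ of $AN$, $\bar K$ and $A'N$. The group $U$ is amenable and unimodular, and condition (i) of Definition~\ref{def:admissible} holds.

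The homomorphism $P\to A$ is invariant under conjugation and bounded on $Q\cap P$. So (ii) holds with $\nu$ the point mass at an element of $U$ whose image in $A$ is large.

For (iii), let the image of $g$ lie in the open dense Bruhat cell. It then equals $nw_0b$, where $n\in N$, the element $w_0$ represents the longest element of the Weyl group, and $b$ normalizes $A'N$. Since $w_0$ sends the sum of the positive roots to its negative, it normalizes $A'$. Hence $U\cap gUg^{-1}$ contains the preimage of $nA'n^{-1}$.
\end{proof}

\begin{remark}\label{rem:trees}
The last argument also applies to $G=\mathrm{Aut}(\mathbb T_d)^2$, $d\ge3$. Let $P$ be the stabilizer of a pair of ends $(\xi_1,\xi_2)$, let $\chi_i\colon P\to\mathbb Z$ be the shift towards $\xi_i$, and let $U=\ker(\chi_1+\chi_2)$. For (ii), use an element of $U$ with $\chi_1$ large. If $g$ moves both ends, then $U\cap gUg^{-1}$ contains pairs of opposite translations along the lines from $\xi_i$ to $g\xi_i$, which gives (iii). The strong product of two copies of $\mathbb T_d$ has regular growth, so $p_u(\lambda)\to0$ there.
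\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:Bernoulli}]
For Bernoulli percolation on a unimodular transitive graph, uniqueness at $p$ is equivalent to long-range order at $p$ \cite[Theorem 4.1]{LS99}. Long-range order implies the stated inequality for large $n$.

Conversely, suppose that the inequality holds for some $n$. For large $r$ it also holds for the events $A(x,y)=\{x\leftrightarrow y\text{ inside }B_r(x)\}$. The proof of Theorem~\ref{thm:LocalToGlobal}(a) applies to these events with $\ell=n$, for bonds as well as for sites, since it does not use the unit balls. This gives long-range order.

By opening a geodesic, we see that the inequality holds for large $n$ if $p>e^{-h/2}$. Finally, the probabilities of the events $A(x,y)$ are continuous in $p$. So the set of $p$ with a unique infinite cluster is open in $[0,1]$, and it does not contain its infimum $p_u>0$.
\end{proof}

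\begin{proof}[Proof of Theorem~\ref{thm:generators}]
Let $\Gamma$ be the group of Section~\ref{sec:example}. Proposition~\ref{prop:few} provides the first Cayley graph. For the second, let $S_N$ be the set of non-trivial elements of $H$ of $S$-length at most $N$, and put $M=\mathrm{Cay}(\Gamma,S_N\cup T)$.

Let $h_H>0$ be the growth rate of $(H,S)$. The subgraph $Y=\mathrm{Cay}(H,S_N)$ has growth rate $Nh_H$, while $M$ has growth rate
$$
h\le\log(1+\#S_N+\#T)=(1+o(1))Nh_H\qquad(N\to\infty).
$$
Fix $N$ with $h/2<Nh_H$, and fix $p\in(0,1)$. By Theorem~\ref{thm:exponent}(i), for all small $\lambda$ we can choose $\alpha(\lambda,p)<\alpha<\beta<Nh_H$.

Let $L$ be large and good for $Y$. Choose $y$ uniformly in the $Y$-ball of radius $L$, conditioned to avoid a given finite set. Let $\sigma$ be a single leg along a geodesic of $Y$ from $y$ to $o$. Points of $H$ within distance $\rho$ in $M$ are within bounded distance in $Y$. So the proof of \eqref{eq:tail}, carried out in $Y$, applies to the largest depth $T_1$ of a block of $\sigma'$ that is near a block of $\sigma$. With only one leg we have $\theta^{-I}\le\theta^{-1}e^{\alpha T_1}$, and this has bounded mean. By Lemma~\ref{lm:second}, the cluster of $o$ meets $H$ in an infinite set with some probability $c>0$.

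By ergodicity and Lemma~\ref{lm:BK}, for each coset $xH$ there is a.s.\ exactly one cluster $\mathcal C(xH)$ that meets it in an infinite set. Let $t$ be a letter of type $i$. For $z\in C_i$, the event
$$
\{xz\in\mathcal C(xH),\ xzt\in\mathcal C(xtH)\}
$$
has probability at least $c^2$, by Harris--FKG and because $xzt=xtz$. By ergodicity under $xC_ix^{-1}$, infinitely many of these events occur. By Lemma~\ref{lm:sprinkle}(i), $\mathcal C(xH)$ and $\mathcal C(xtH)$ merge at any $p'>p$.

The Bass--Serre tree is connected, so all the clusters $\mathcal C(xH)$ merge. Thus $\tau_{p'}\ge c^2$ everywhere. Theorem~\ref{thm:LRO} gives $p_u(\lambda)\le p$ for all small $\lambda$.
\end{proof}

\section{Future perspectives}

\begin{question}[\textsc{Exceptional intensities}]
Does $p_u(\lambda)\to0$ hold, with no exceptional set, under the hypotheses of Theorems~\ref{thm:growth}--\ref{thm:normal} that give vanishing thresholds? The exceptional set enters only in Step 3 of the proof of Theorem~\ref{thm:exponent}.
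\end{question}

\begin{question}[\textsc{Intermediate growth}]
Does $p_u(\lambda)\to0$ on every Cayley graph of intermediate growth?
\end{question}

\begin{question}[\textsc{Other generating sets in higher rank}]
Does $F_2\times F_2$, or $\mathrm{SL}_3(\mathbb Z)$, have a Cayley graph with $\liminf_{\lambda\to0}p_u(\lambda)>0$?
\end{question}

\begin{thebibliography}{DGKRW25}\small
\bibitem[BB25]{BB25} E. Bevilacqua and L. Bowen. Metric criteria for fixed price of countable groups. arXiv:2510.05459.
\bibitem[BK89]{BK89} R. Burton and M. Keane. Density and uniqueness in percolation. {\em Comm. Math. Phys.} 121, 1989.
\bibitem[BPP98]{BPP98} I. Benjamini, R. Pemantle and Y. Peres. Unpredictable paths and percolation. {\em Ann. Probab.} 26, 1998.
\bibitem[BS01]{BS01} I. Benjamini and O. Schramm. Percolation in the hyperbolic plane. {\em J. Amer. Math. Soc.} 14, 2001.
\bibitem[CCMT15]{CCMT15} P.-E. Caprace, Y. Cornulier, N. Monod and R. Tessera. Amenable hyperbolic groups. {\em J. Eur. Math. Soc.} 17, 2015.
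\bibitem[DGKRW25]{DGKRW25} M. D'Achille, J. Greb\'ik, A. Khezeli, K. Recke and A. Wilkens. Vanishing uniqueness thresholds in Voronoi percolation on products. arXiv:2511.23317.
\bibitem[DRW26]{DRW26} C. Davalo, J. M. Riestenberg and A. Wienhard. Ideal Poisson--Voronoi tessellations for Finsler metrics on symmetric spaces. arXiv:2610.17045.
\bibitem[FMW23]{FMW23} M. Fr\k{a}czyk, S. Mellick and A. Wilkens. Poisson--Voronoi tessellations and fixed price in higher rank. Preprint, 2023.
\bibitem[GN90]{GN90} G. Grimmett and C. Newman. Percolation in $\infty+1$ dimensions. In {\em Disorder in Physical Systems}, Oxford, 1990.
\bibitem[GR25]{GR25} J. Greb\'ik and K. Recke. Poisson--Voronoi percolation in higher rank. Preprint, 2025.
\bibitem[Gui73]{Gui73} Y. Guivarc'h. Croissance polynomiale et p\'eriodes des fonctions harmoniques. {\em Bull. Soc. Math. France} 101, 1973.
\bibitem[HP99]{HP99} O. H\"aggstr\"om and Y. Peres. Monotonicity of uniqueness for percolation on Cayley graphs: all infinite clusters are born simultaneously. {\em Probab. Theory Related Fields} 113, 1999.
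\bibitem[HP24a]{HP24a} T. Hutchcroft and M. Pan. Percolation at the uniqueness threshold via subgroup relativization. arXiv:2409.12283.
\bibitem[HP24b]{HP24b} T. Hutchcroft and M. Pan. Dimension jump at the uniqueness threshold for percolation in $\infty+d$ dimensions. Preprint, 2024.
\bibitem[IM26]{IM26} M. Irlbeck and T. M\"uller. Non-vanishing uniqueness threshold for hyperbolic Poisson--Voronoi percolation in dimension at least three. arXiv:2607.17764.
\bibitem[Khe25]{Khe25} A. Khezeli. Products of infinite countable groups have fixed price one. arXiv:2509.08325.
\bibitem[Kni97]{Kni97} G. Knieper. On the asymptotic geometry of nonpositively curved manifolds. {\em Geom. Funct. Anal.} 7, 1997.
\bibitem[LS99]{LS99} R. Lyons and O. Schramm. Indistinguishability of percolation clusters. {\em Ann. Probab.} 27, 1999.
\bibitem[Lyo95]{Lyo95} R. Lyons. Random walks and the growth of groups. {\em C. R. Acad. Sci. Paris} 320, 1995.
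\bibitem[Mel23]{Mel23} S. Mellick. Gaboriau's criterion and fixed price one for locally compact groups. arXiv:2307.11728.
\bibitem[Per00]{Per00} Y. Peres. Percolation on nonamenable products at the uniqueness threshold. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 36, 2000.
\bibitem[PR25]{PR25} G. Pete and S. Rokob. Nonamenable Poisson zoo. Preprint, 2025.
\bibitem[R\'at15]{Rat15} B. R\'ath. A short proof of the phase transition for the vacant set of random interlacements. {\em Electron. Commun. Probab.} 20, 2015.
\bibitem[Sch99]{Sch99} R. Schonmann. Percolation in $\infty+1$ dimensions at the uniqueness threshold. In {\em Perplexing Problems in Probability}, Birkh\"auser, 1999.
\bibitem[Slu26]{Slu26} R. Slutsky. A product-neighbourhood criterion for fixed price one. arXiv:2607.20273.
\end{thebibliography}

\appendix

\section{Additional proofs from Section~\ref{sec:basic}}\label{app}

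\begin{proof}[Proof of Theorem~\ref{thm:LRO}]
By ergodicity, uniqueness with positive probability implies uniqueness a.s. Harris--FKG then bounds $\tau_p(x,y)$ from below by the square of the probability that $o$ lies in an unbounded cluster. This probability is positive because cells have non-empty interior.

For the second statement we adapt the argument of H\"aggstr\"om and Peres \cite{HP99}. Suppose that $\tau_p\ge c>0$ and $p<1$. Then there is an unbounded cluster with probability at least $c$, and hence a.s.

Consider the Hilbert space of functions $\eta$ of a configuration and one of its $p$-clusters $\mathcal C$, with $\|\eta\|^2=\EE\sum_{\mathcal C}\eta(\mathcal C)^2$. The group $G$ acts on it by linear isometries. The vectors $\xi_x(\mathcal C)=\mathbf 1\{x\in\mathcal C\}$ satisfy $\langle\xi_x,\xi_y\rangle=\tau_p(x,y)\ge c$. So the element $\eta$ of least norm in their closed convex hull is non-zero and $G$-invariant. Let $\mathcal S$ be the union of the clusters on which $\eta$ is maximal. By ergodicity, $\mathcal S$ is a.s.\ a non-empty finite union of $p$-clusters, and it is chosen equivariantly.

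Let $p'>p$, and let $\mathcal C$ be an unbounded $p'$-cluster. Since $G$ is unimodular, the mass transport principle \cite{BS01} shows that no equivariant rule selects a finite non-empty set of cells of $\mathcal C$. So infinitely many cells of $\mathcal C$ are at minimal Delaunay distance from $\mathcal S$. The Delaunay graph is locally finite. Hence, by Lemma~\ref{lm:sprinkle}(i), $\mathcal C$ is joined to $\mathcal S$ at every parameter larger than $p'$.

Let $\varphi(p')$ be the probability that the $p'$-cluster of $o$ meets $\mathcal S$. If an unbounded $p'$-cluster avoids $\mathcal S$ with positive probability, then $\varphi$ jumps at $p'$, by the previous paragraph. As $\varphi$ is monotone, this happens for at most countably many $p'$. For every other $p'>p$, the number of unbounded clusters is a.s.\ finite and non-zero. By insertion tolerance, it equals one with positive probability. Hence $p_u(\lambda)\le p$.
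\end{proof}

\end{document}
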